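\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short construction of self-similar solutions]{A short construction of forward self-similar solutions of the fractional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30; 35B40; 76D05.}
\keywords{Self-similar solution; fractional diffusion; Galerkin method; pointwise decay}

\begin{abstract}
We give a short proof of the theorem of Lai, Miao and Zheng on the existence, smoothness and decay of large forward self-similar solutions of the 3-D Navier--Stokes equations with diffusion $(-\Delta)^\alpha$, $5/6<\alpha\le1$. Existence follows from one Galerkin approximation, smoothness from a one-line bootstrap, and decay from a Neumann series. No blow-up argument, weighted energy estimate or local regularity theory is used. Two estimates in the original statement are false for data that are merely bounded on the sphere. We show this by counterexample, and prove both under the regularity that the original argument tacitly uses.
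\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&u_t+(-\Delta)^\alpha u+u\cdot\nabla u+\nabla\pi=0,\quad \dv u=0 &&\text{in }\R^3\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{in }\R^3,
\end{aligned}\right.
\end{equation}
understood in the sense of distributions. Throughout, $5/6<\alpha\le1$ and
\[
A=(-\Delta)^\alpha,\qquad \beta=2\alpha-1\in(2/3,1],\qquad
D_t^mf(x)=t^{-\frac m{2\alpha}}f\big(t^{-\frac1{2\alpha}}x\big).
\]
The equations are invariant under $u\mapsto\lambda^\beta u(\lambda x,\lambda^{2\alpha}t)$. A solution fixed by all these maps is called \emph{forward self-similar}. It has the form $u(t)=D_t^\beta U$, and its initial value is homogeneous of degree $-\beta$.

For $\alpha=1$, small self-similar solutions are obtained by contraction \cite{GM,CP}. The first large ones are due to Jia and \v Sver\'ak \cite{JS}, who combined degree theory with local regularity estimates near $t=0$. Korobkov and Tsai \cite{KT} gave a second construction, by a blow-up argument. Bradshaw and Tsai \cite{BT} gave a third, by the Galerkin method and an explicit energy bound. Smoothness and decay of the last solutions follow from the work of Gruji\'c \cite{Gr} and of Bradshaw and Phelps \cite{BP}, which relies on the Caffarelli--Kohn--Nirenberg theory and, for the decay, on the local smoothing theorem of \cite{JS}.

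The range $5/6<\alpha\le1$ was treated by Lai, Miao and Zheng \cite{LMZ}. They obtain existence from artificial viscosity, expanding balls and two blow-up arguments, smoothness from a localized bootstrap for a nonlocal Stokes system, and decay for $\alpha=1$ from a chain of weighted energy estimates. The weighted method was extended to $\alpha<1$ in \cite{LMZ2}. See \cite{MZ} for critical dissipation and \cite{HS} for two dimensions. Galerkin constructions have recently been given for the planar fractional problem \cite[Appendix B]{Ch} and for $\alpha=1$ in dimensions three to five \cite{LMZ3}.

To describe our argument, put $U_0=e^{-A}u_0$ and $U=U_0+V$. Since $D^\beta_tU_0=e^{-tA}u_0$ solves the linear equation, \eqref{NS} leads to
\begin{equation}\label{ell}
LV+\dv(U\otimes U)+\nabla P=0,\quad\dv V=0,\qquad L=A-\tfrac1{2\alpha}(x\cdot\nabla+\beta).
\end{equation}
The integral form of this system is
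\begin{equation}\label{int}
V=T(U\otimes U),\qquad TF=-\int_0^1e^{-(1-\tau)A}\,\PP\dv D_\tau^{2\beta}F\dd\tau,
\end{equation}
where $\PP$ is the Leray projection. We use \eqref{ell} only to find a solution with $U\in L^{9/2}$. After that we work with \eqref{int}, where the unbounded drift $x\cdot\nabla$ no longer appears and nothing has to be localized. Squaring a function in $L^{9/2}$ costs $2/3$ of a derivative, while $T$ gains any number of derivatives less than $\beta$. Hence $U$ is smooth and tends to zero at infinity. Multiplication by the tail of $U$ is then a small operator, and a Neumann series shows that $U$ decays as fast as $U_0$. The finer estimates concern only the explicit function $T(U_0\otimes U_0)$.

\begin{thm}\label{main}
Let $5/6<\alpha\le1$ and $u_0(x)=\sigma(x/|x|)|x|^{1-2\alpha}$, where $\sigma\in L^\infty(S^2)$ and $\dv u_0=0$ in $\R^3\setminus\{0\}$. Then \eqref{NS} has a forward self-similar solution
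$u\in\mathrm{BC}_{\rm w}\big([0,\infty),L^{(\frac3{2\alpha-1},\infty)}(\R^3)\big)$ with the following properties.
\begin{enumerate}
\item[(i)] $u$ is smooth in $\R^3\times(0,\infty)$.
\item[(ii)] The estimate
\begin{equation}\label{Lp}
\|u(t)-e^{-tA}u_0\|_{L^p}\le Ct^{\frac1{2\alpha}(1+\frac3p)-1}
\end{equation}
holds for $\max\{2,\frac3{4\alpha-2}\}\le p\le\infty$. It holds for all $2\le p\le\infty$ if $\alpha\ge7/8$ or if $\sigma$ is Lipschitz.
\item[(iii)] For all $x\in\R^3$ and $t>0$,
\[
|u(x,t)|\le\frac C{(|x|+t^{\frac1{2\alpha}})^{\beta}},\qquad
|u(x,t)-e^{-tA}u_0(x)|\le\frac{Ct^{\frac\beta{2\alpha}}}{(|x|+t^{\frac1{2\alpha}})^{2\beta}}.
\]
\item[(iv)] If $\alpha=1$ and $\sigma$ is Lipschitz, then
\begin{equation}\label{log}
|u(x,t)-e^{t\Delta}u_0(x)|\le\frac{Ct}{|x|^3+t^{3/2}}\log\Big(2+\frac{|x|}{\sqrt t}\Big).
\end{equation}
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{LMZ}, estimate \eqref{Lp} for $2\le p\le\frac6{3-2\alpha}$ and estimate \eqref{log} are asserted for every bounded $\sigma$. In that generality both are false, so restrictions such as those in (ii) and (iv) cannot be avoided.

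\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] Let $5/6<\alpha<7/8$ and $2\le p_0<\frac3{4\alpha-2}$. There is a datum as in Theorem \ref{main}, with $\sigma$ continuous, for which no self-similar solution satisfies \eqref{Lp} for all $p\in[p_0,\frac6{3-2\alpha}]$.
\item[(b)] Let $\alpha=1$ and $0<\gamma<1$. There is a datum as in Theorem \ref{main}, with $\sigma\in C^\gamma(S^2)$, for which no self-similar solution satisfies \eqref{log}.
\end{enumerate}
\end{prop}

\begin{rem}
The proof in \cite{LMZ} uses the bound $|\nabla U_0|\le C(1+|x|)^{-2\alpha}$, which holds for Lipschitz $\sigma$ but not for all bounded $\sigma$. Also, the logarithm is printed there as $\log(1+|x|/\sqrt t)$, which vanishes at $x=0$; we regard this as a misprint. When the same authors quote their pointwise estimate in \cite[Theorem 1.1]{LMZ2}, they assume Lipschitz data and write $\log(2+\cdot)$, as in (iv). Apart from these corrections, Theorem \ref{main} contains every assertion of \cite[Theorem 1.1]{LMZ}.
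\end{rem}

\begin{rem}
The existence step follows Bradshaw and Tsai \cite{BT}, from whom we take the Galerkin scheme and the idea of making the background field small by removing its local part. Subtracting a second Picard iterate is a known device \cite{Br,AB,BP}; here it also lets us reach bounded data when $\alpha<7/8$. The operator $T$ and pointwise bounds for it occur in \cite{JS,Ts,LMZ2}, and a remark in \cite{LMZ2} gives heuristically the count of derivatives behind our bootstrap. Splitting off a small part of a coefficient and contracting in two spaces at once is the regularity lifting argument of elliptic theory \cite{BK,CL}. Our main simplification is to apply it to decay. Together with the global bootstrap, it replaces both the weighted energy estimates of \cite{LMZ,LMZ2} and the local regularity theory used in \cite{JS,Gr,BP}. The bounds in (iii) appear in \cite{LMZ2} for Lipschitz $\sigma$ and in \cite{BP} for $\alpha=1$.
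\end{rem}

\noindent\textbf{Notation.} We write $\jx=(1+|x|^2)^{1/2}$, $(u\otimes v)_{ij}=u_iv_j$ and $(\dv F)_j=\sum_i\partial_iF_{ij}$. The divergence-free test fields form the space $C^\infty_{c,\sigma}$. The symbol $L^{(p,\infty)}$ denotes weak $L^p$, and $\mathrm{BC}_{\rm w}$ means bounded and weak-$*$ continuous. We fix
\[
q=9/2,\qquad r=9/4.
\]

Section 2 contains the linear estimates. Section 3 treats existence, regularity and decay of the profile, and Theorem \ref{main} is deduced in Section 4. Section 5, on which the theorem does not depend, proves Proposition \ref{sharp}.

\section{Preliminaries}

\subsection{Function spaces and standard facts}
Let $H^s_p=(1-\Delta)^{-s/2}L^p(\R^3)$ for $1<p<\infty$, and put $H^s=H^s_2$ and $H_p^\infty=\bigcap_sH^s_p$. Let $X_m$ be the Banach space with norm $\|\jx^mf\|_{L^\infty}$. Then $X_m\subset L^p$ when $mp>3$.

We use the Mikhlin multiplier theorem and the theorems of Sobolev and Rellich. In particular, for $s\ge0$,
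\begin{equation}\label{emb}
H^{s+2/3}_r\subset H^s_q,\qquad H^\alpha\subset L^r\cap L^q,\qquad X_\beta\subset L^q,
\end{equation}
the last two because $\alpha>5/6$. We also use the following case of the Kato--Ponce inequality \cite{GO}:
\begin{equation}\label{KP}
\|fg\|_{H^s_r}\le C_s\|f\|_{H^s_q}\|g\|_{H^s_q},\qquad s\ge0.
\end{equation}
The class $\mathcal S_0=\{\psi:\hat\psi\in C_c^\infty(\R^3\setminus\{0\})\}$ is dense in every $H^s_p$, and is preserved by $\PP$, $A$ and $e^{-tA}$. Finally, by scaling,
\begin{equation}\label{far}
\int_{|x-y|>|x|/2}|x-y|^{-4}|y|^{-m}\dd y=C_m|x|^{-1-m},\qquad0\le m<3.
\end{equation}

\subsection{The linear problem}
Let $G$ be the convolution kernel of $e^{-A}$, and $K_t$ that of $-e^{-tA}\PP\dv$. The following bounds are well known; compare \cite{MYZ}.

\begin{lem}\label{ker}
For every $k\ge0$ we have $|\nabla^kG(x)|\le C_k\jx^{-4}$. Moreover,
\[
|K_t(x)|\le C\big(|x|+t^{\frac1{2\alpha}}\big)^{-4},\qquad
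\|K_t\|_{L^1}=Ct^{-\frac1{2\alpha}},\qquad\int K_t\dd x=0.
\]
\end{lem}

\begin{proof}
Let $M$ be the symbol of $K_1$ or of $\nabla^k(e^{-A}-e^{\Delta})$. Since $2\alpha\ge1$, we have $|\nabla^lM(\xi)|\le C|\xi|^{1-l}\langle\xi\rangle^{-5}$ for $0\le l\le5$. Take a smooth dyadic partition of unity. By integration by parts, the piece of $M$ with $|\xi|\sim2^j$ contributes at most $C2^{4j}(1+2^j)^{-5}(1+2^j|x|)^{-5}$ to the kernel. The sum over $j\in\mathbb Z$ is at most $C\jx^{-4}$. It remains to note that $K_t=D_t^4K_1$ and $\hat K_t(0)=0$.
\end{proof}

\begin{lem}\label{U0}
The field $U_0$ is divergence free and $|\nabla^kU_0|\le C_k\|\sigma\|_{L^\infty}\jx^{-\beta}$ for all $k\ge0$. In particular $U_0\in H^\infty_q$. If $\sigma$ is Lipschitz, then $\nabla U_0\in X_{\beta+1}$.
\end{lem}

\begin{proof}
Suppose $|f(y)|\le|y|^{-m}$ with $0\le m<3$. Then $\nabla^kG*f$ is bounded, as $f\in L^1+L^\infty$. It is also $O(|x|^{-m})$ for $|x|\ge1$: use $|y|\ge|x|/2$ where $|x-y|\le|x|/2$, and \eqref{far} elsewhere. Apply this to $u_0$ and, in the Lipschitz case, to $\nabla u_0$. The origin contributes nothing to the distributions $\dv u_0$ and $\nabla u_0$, because a cut-off at radius $\varepsilon$ causes an error $O(\varepsilon^{2-\beta})$.
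\end{proof}

\begin{lem}\label{T}
The operator $T$ is bounded
\begin{enumerate}
\item[(a)] from $H^s_p$ to $H^{s+\delta}_p$, for $1<p<\infty$, $s\ge0$ and $0\le\delta<\beta$;
\item[(b)] from $X_m$ to $X_m$, for $0<m\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\beta\le\alpha$, the function $\tau^{(c-2\beta)/(2\alpha)}$ is integrable on $(0,1)$ for each $c>0$.

(a) By Mikhlin's theorem, $e^{-tA}\PP\dv$ maps $H^s_p$ to $H^{s+\mu}_p$ with norm at most $C_\mu t^{-(1+\mu)/(2\alpha)}$, for all $\mu\ge0$ and $0<t\le1$. So the $H^{s+\delta}_p$ norm of the integrand in \eqref{int} is at most
\begin{align*}
&C\|D_\tau^{2\beta}F\|_{L^p}=C\tau^{\frac{3/p-2\beta}{2\alpha}}\|F\|_{L^p}&&\text{for }\tau\le1/2,\\
&C(1-\tau)^{-\frac{1+\delta}{2\alpha}}\|F\|_{H^s_p}&&\text{for }\tau\ge1/2.
\end{align*}
Both bounds are integrable, the second because $1+\delta<2\alpha$.

(b) Let $\|F\|_{X_m}\le1$. By (a) with $s=0$, $\delta=1/2$ and $p$ large, $\|TF\|_{L^\infty}\le C$. Now let $|x|\ge1$. For $0<c\le m$ we have
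$|D_\tau^{2\beta}F(y)|\le\tau^{(c-2\beta)/(2\alpha)}|y|^{-c}$.
Take $c=m$ where $|x-y|\le|x|/2$, and $c=c_0:=\min\{m,2\}$ elsewhere. Lemma \ref{ker} and \eqref{far} give
\[
|K_{1-\tau}*D_\tau^{2\beta}F(x)|\le C\tau^{\frac{c_0-2\beta}{2\alpha}}\Big((1-\tau)^{-\frac1{2\alpha}}|x|^{-m}+|x|^{-1-c_0}\Big).
\]
Integrate in $\tau$ and use $1+c_0\ge m$.
\end{proof}

The last lemma of this section is Duhamel's principle in self-similar variables.

\begin{lem}\label{duh}
Let $V,F\in L^r$ with $\dv V=0$. If $V=TF$, then $LV+\PP\dv F=0$. Conversely, if $\langle LV+\dv F,\varphi\rangle=0$ for all $\varphi\in C^\infty_{c,\sigma}$, then $V=TF$.
\end{lem}

\begin{proof}
Put $v(t)=D_t^\beta V$ and $f(t)=D_t^{2\beta}F$. In the sense of tempered distributions,
\begin{equation}\label{scale}
(\partial_t+A)v=t^{-1}D_t^\beta LV,\qquad\dv f=t^{-1}D_t^\beta\dv F.
\end{equation}
If $V=TF$, rescaling gives $v(t)=-\int_0^te^{-(t-\tau)A}\PP\dv f(\tau)\dd\tau$. Hence $(\partial_t+A)v=-\PP\dv f$, which is the first claim.

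For the converse, the hypothesis extends by density to the curls of Schwartz fields. These include every divergence-free $\varphi\in\mathcal S_0$, since $\varphi=\curl(-\Delta)^{-1}\curl\varphi$. Given $\psi\in\mathcal S_0$, let $\varphi(t)=e^{-(1-t)A}\PP\psi$. By \eqref{scale},
\[
\frac{\mathrm d}{\mathrm dt}\langle v(t),\varphi(t)\rangle=-\langle\dv f(t),\varphi(t)\rangle.
\]
As $t\to0$ we have $\|v(t)\|_{L^r}=t^{(4/3-\beta)/(2\alpha)}\|V\|_{L^r}\to0$. Integration over $(0,1)$ therefore gives $\langle V,\psi\rangle=\langle TF,\psi\rangle$.
\end{proof}

\section{Existence, regularity and decay of the profile}

Set $V_1=T(U_0\otimes U_0)$. By \eqref{KP} and Lemmas \ref{U0} and \ref{T},
\begin{equation}\label{V1}
V_1\in H^\infty_r\cap X_{2\beta},\qquad\dv V_1=0.
\end{equation}

\subsection{Existence of $V$}

\begin{prop}\label{exist}
Equation \eqref{int}, with $U=U_0+V$, has a solution $V\in L^r\cap L^q$.
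\end{prop}

\begin{proof}
The field $U_0+V_1$ is divergence free and lies in $H^2_q\subset W^{1,\infty}$. Approximating it in $H^2_q$ by elements of $\mathcal S_0$ and applying $\PP$, we find a divergence-free Schwartz field $\chi$ such that
\[
W=U_0+V_1-\chi\qquad\text{satisfies}\qquad\|\nabla W\|_{L^\infty}\le1/8.
\]
We look for $U=W+Z$, that is, $V=V_1-\chi+Z$. By Lemma \ref{duh}, $LV_1+\dv(U_0\otimes U_0)$ is a gradient. So, up to a gradient, $LV+\dv(U\otimes U)$ equals
\[
\Phi(Z)=LZ+\dv(W\otimes Z+Z\otimes W+Z\otimes Z)+E,
\]
where
\[
E=\dv\big((W-U_0)\otimes W+U_0\otimes(W-U_0)\big)-L\chi.
\]
Here $E\in L^2$ by H\"older's inequality, because $U_0,W\in H^1_{9/2}$ and $W-U_0\in H^\infty_r\subset H^1_{18/5}$. For $Z\in C^\infty_{c,\sigma}$, integration by parts gives
\begin{equation}\label{coer}
\begin{aligned}
\langle\Phi(Z),Z\rangle&=\|A^{1/2}Z\|_{L^2}^2+\frac{5-4\alpha}{4\alpha}\|Z\|_{L^2}^2+\langle Z\cdot\nabla W+E,Z\rangle\\
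&\ge\|A^{1/2}Z\|_{L^2}^2+\frac18\|Z\|_{L^2}^2-\|E\|_{L^2}\|Z\|_{L^2}.
\end{aligned}
\end{equation}

Choose a sequence $(\varphi_j)$ in $C^\infty_{c,\sigma}$ that is dense in it for the Schwartz topology. The right side of \eqref{coer} is positive when $\|Z\|_{L^2}>8\|E\|_{L^2}$. By Brouwer's theorem, a continuous vector field that points outward on the boundary of a finite-dimensional ball has a zero. Hence there is $Z_n\in\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$ with $\langle\Phi(Z_n),\varphi_j\rangle=0$ for $j\le n$.

By \eqref{coer}, the sequence $(Z_n)$ is bounded in $H^\alpha$. A subsequence converges weakly in $H^\alpha$ and strongly in $L^2_{\rm loc}$ to a divergence-free field $Z$. The tempered distribution $\Phi(Z)$ then vanishes on each $\varphi_j$, and so on $C^\infty_{c,\sigma}$. By \eqref{emb} and \eqref{V1}, $V\in L^r\cap L^q$ and $U\otimes U\in L^r$. Lemma \ref{duh} now gives \eqref{int}.
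\end{proof}

\subsection{Regularity of $V$}

\begin{prop}\label{reg}
If $V\in L^q$ solves \eqref{int}, then $U\in H^\infty_q$ and $V\in H_r^\infty$.
\end{prop}

\begin{proof}
Fix $\delta\in(2/3,\beta)$. By \eqref{KP}, Lemma \ref{T}(a), \eqref{emb} and Lemma \ref{U0},
\[
U\in H^s_q\ \Longrightarrow\ U\otimes U\in H^s_r\ \Longrightarrow\ V\in H^{s+\delta}_r\ \Longrightarrow\ U\in H^{s+\delta-2/3}_q.
\]
Start from $s=0$ and iterate.
\end{proof}

\subsection{Decay estimates for $V$}

\begin{prop}\label{dec}
If $V\in L^q$ solves \eqref{int}, then
\[
U\in X_\beta,\qquad V\in X_{2\beta},\qquad V-V_1\in X_{3\beta}.
\]
\end{prop}

\begin{proof}
By Proposition \ref{reg}, $U$ is bounded and tends to zero at infinity. Write \eqref{int} as $U=h+SU$, where
\[
h=U_0+T(\mathbf 1_{|x|\le R}\,U\otimes U),\qquad Sw=T(\mathbf 1_{|x|>R}\,U\otimes w).
\]
By Lemma \ref{T}, for large $R$ the linear operator $S$ has norm at most $1/2$ both on $L^q$ and on $X_\beta$. The first bound gives $U=\sum_{n\ge0}S^nh$ in $L^q$. Now $h\in X_\beta$, since $\mathbf 1_{|x|\le R}\,U\otimes U$ is bounded and compactly supported. So the series also converges in $X_\beta$, and $U\in X_\beta$.

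Two more applications of Lemma \ref{T}(b) give $V=T(U\otimes U)\in X_{2\beta}$ and then $V-V_1=T(U\otimes V+V\otimes U_0)\in X_{3\beta}$.
\end{proof}

We need two refinements of the bound $V_1\in X_{2\beta}$. The second serves only for the endpoint exponent in Theorem \ref{main}(ii).

\begin{lem}\label{fine}
\begin{enumerate}
\item[(a)] If $\sigma$ is Lipschitz, then $|V_1(x)|\le C\jx^{-2\beta-1}\log(2+|x|)$.
\item[(b)] If $\sigma$ is bounded and $p=\frac3{2\beta}\ge2$, then $V_1\in L^p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume $|x|\ge1$. By Lemma \ref{U0}, the function $f_\tau=D_\tau^{2\beta}(U_0\otimes U_0)$ satisfies $|f_\tau(y)|\le C|y|^{-2\beta}$ and $|\nabla f_\tau(y)|\le C|y|^{-2\beta-1}$, uniformly in $\tau$. Since $K_t$ has mean zero,
\[
V_1(x)=\int_0^1\!\!\int K_{1-\tau}(x-y)\big(f_\tau(y)-f_\tau(x)\big)\dd y\dd\tau.
\]
By \eqref{far}, the region $|x-y|>|x|/2$ contributes at most $C|x|^{-2\beta-1}$. The rest is at most $C|x|^{-2\beta-1}$ times
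\[
\int_0^1\!\!\int_{|z|\le|x|/2}\frac{|z|\dd z\dd t}{(|z|+t^{\frac1{2\alpha}})^4}
\le C\int_0^1\log\big(2+|x|t^{-\frac1{2\alpha}}\big)\dd t\le C\log(2+|x|).
\]

(b) Since $t^{\frac1{2\alpha}}\nabla e^{-tA}u_0=D_t^\beta\nabla U_0$, a change of variables and Fubini's theorem give
\[
\int\max\{1,|y|\}^{2\beta-3}|\nabla U_0|^2\dd y
=C\int_0^1\!\!\int_{|x|<1}\big|t^{\frac1{2\alpha}}\nabla e^{-tA}u_0\big|^2\dd x\,\frac{\mathrm dt}t.
\]
The right side is finite. Indeed, the part $\mathbf 1_{|x|\le2}u_0\in L^2$ contributes a finite amount by Plancherel's theorem. For the remaining part, which is bounded, Lemma \ref{ker} shows that the function inside the modulus is $O(t^{1/(2\alpha)})$ on $|x|<1$.

By Lemma \ref{U0} and $p\ge2$,
\[
|U_0\cdot\nabla U_0|^p\le C\jx^{-\beta(2p-2)}|\nabla U_0|^2=C\jx^{2\beta-3}|\nabla U_0|^2.
\]
So $U_0\cdot\nabla U_0\in L^p$, and the definition of $T$ gives
\[
\|V_1\|_{L^p}\le C\int_0^1\|D_\tau^{2\beta+1}(U_0\cdot\nabla U_0)\|_{L^p}\dd\tau\le C\int_0^1\tau^{-\frac1{2\alpha}}\dd\tau<\infty.\qedhere
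\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $V$ from Proposition \ref{exist}, let $P=(-\Delta)^{-1}\dv\dv(U\otimes U)$, and put
\[
u(t)=D_t^\beta U=e^{-tA}u_0+D_t^\beta V,\qquad\pi(t)=D_t^{2\beta}P.
\]
By Lemma \ref{duh} and \eqref{scale}, the pair $(u,\pi)$ solves the equations in \eqref{NS}. Proposition \ref{reg} gives $U\in H^\infty_q$, hence $P\in H^\infty_r$, and (i) follows. The bounds in (iii) are the rescaled forms of $U\in X_\beta$ and $V\in X_{2\beta}$.

In particular $|u(x,t)|\le C|x|^{-\beta}$, so $u(t)$ is bounded in $L^{(3/\beta,\infty)}$. On $[0,\infty)$, the map $t\mapsto e^{-tA}u_0$ is continuous in $L^2+L^q$, and $t\mapsto D_t^\beta V$ is continuous in $L^r$ with value $0$ at $t=0$. Test functions are dense in the predual Lorentz space $L^{(3/(3-\beta),1)}$. Therefore $u$ is weak-$*$ continuous, with $u(0)=u_0$.

By scaling, \eqref{Lp} is equivalent to $V\in L^p$. For $p\ge2$ we have $V-V_1\in X_{3\beta}\subset L^p$, so it suffices that $V_1\in L^p$. This holds for $p>\frac3{2\beta}=\frac3{4\alpha-2}$ by \eqref{V1}, and for $p=\frac3{2\beta}\ge2$ by Lemma \ref{fine}(b). If $\sigma$ is Lipschitz, it holds for all $p\ge2$ by Lemma \ref{fine}(a). Since $\frac3{4\alpha-2}\le2$ when $\alpha\ge7/8$, we obtain (ii).

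Finally, let $\alpha=1$ and let $\sigma$ be Lipschitz. Then $V-V_1\in X_3$, so Lemma \ref{fine}(a) gives $|V(x)|\le C\jx^{-3}\log(2+|x|)$. After rescaling, this is (iv). \qed

\section{Proof of Proposition \ref{sharp}}

In case (a), let $Y=L^{p_0}$ and $\kappa=3/p_0$, and choose $\gamma\in(0,1)$ with $\gamma<\kappa-2\beta$. In case (b), let $Y=X_\kappa$ with $2+\gamma<\kappa<3$. In both cases
\[
X_{3\beta}\subset Y,\qquad\kappa-2\beta>\gamma.
\]
Define
\[
a(x)=\frac{e_2\times x}{|x|^{\beta+1}},\qquad b(x)=\frac{e_3\times x}{|x|^{\beta+1}},\qquad\theta(x)=\frac{x_3}{|x|}.
\]
Then $\dv a=\dv b=b\cdot\nabla\theta=0$. So for each $g\in C^\gamma[-1,1]$ the field $u_0=a+g(\theta)b$ is an admissible datum, with $\sigma\in C^\gamma$. Denote the corresponding $V_1$ by $V_1^g$.

\smallskip
\noindent\textbf{Step 1: reduction to a linear estimate.}
Suppose that each of these data has a self-similar solution obeying the estimate in question. Its profile satisfies \eqref{ell} with $V\in Y\cap L^r\cap L^q$; in case (a) we use here that $p_0<r<q<\frac6{3-2\alpha}$. By Lemma \ref{duh} and Proposition \ref{dec}, $V-V_1^g\in X_{3\beta}$, so $V_1^g\in Y$. Consequently $Y$ contains
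\[
Qg:=\tfrac12\big(V_1^g-V_1^{-g}\big)=\int_0^1K_{1-\tau}*\big(a_\tau\otimes b^g_\tau+b^g_\tau\otimes a_\tau\big)\dd\tau,
\]
where $a_\tau=e^{-\tau A}a$ and $b_\tau^g=e^{-\tau A}(g(\theta)b)$. The map $Q$ is linear, and we extend it to complex-valued $g$. It is bounded from $C^\gamma$ to $L^\infty$ by Lemmas \ref{U0} and \ref{T}. By the closed graph theorem it is bounded from $C^\gamma$ to $Y$. For $g_N(s)=e^{iNs}$ with $N\ge1$, this gives
\begin{equation}\label{upper}
\|Qg_N\|_Y\le CN^\gamma.
\end{equation}

\noindent\textbf{Step 2: a plane wave limit.}
Fix $x$ near $e_1$ and let $k=\nabla\theta(x)$. We use the following observation twice. Suppose that $h_N\to h$ pointwise, that $|h_N(y)|\le C|x+y/N|^{-m}$ with $0\le m<3$, and that $H\in X_4$. Then $H*h_N\to H*h$ pointwise. Indeed, dominated convergence applies on $|y|\le N|x|/2$, and the rest is $O(1/N)$ by \eqref{far}.

By homogeneity, $N^\beta a(Nx+y)=a(x+y/N)$, and likewise for $b$. Also $N(\theta(Nx+y)-\theta(x))\to k\cdot y$. The observation, applied to the kernel of $e^{-\tau A}$, gives
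\[
N^\beta a_\tau(Nx+y)\to a(x),\qquad
N^\beta e^{-iN\theta(x)}b_\tau^{g_N}(Nx+y)\to e^{-\tau|k|^{2\alpha}}e^{ik\cdot y}b(x).
\]
By Lemma \ref{U0}, both sequences are bounded by $C|x+y/N|^{-\beta}$, uniformly in $\tau$ and $N$. Apply the observation to their products, with $H=K_{1-\tau}$ and $m=2\beta$. At $y=0$ the convolutions are bounded by $C(1-\tau)^{-1/(2\alpha)}$, so we may integrate the limit in $\tau$. Since $k\cdot b(x)=0$, the result is
\[
N^{2\beta}e^{-iN\theta(x)}\,Qg_N(Nx)\to-i\,e^{-|k|^{2\alpha}}\big(k\cdot a(x)\big)\,b(x).
\]
At $x=e_1$ we have $k=e_3$, $a=-e_3$ and $b=e_2$, so the limit is nonzero near $e_1$. By Fatou's lemma in case (a), and directly in case (b), $\|Qg_N\|_Y\ge cN^{\kappa-2\beta}$ for some $c>0$ and all large $N$. This contradicts \eqref{upper}. \qed

\end{document}
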